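\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsech}{arsech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\begin{frontmatter}
\title{A sharp criterion against wave breaking for the complex and coupled complex short pulse equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-soliton solutions of the complex short pulse equation and its coupled generalizations are parametric curves. They solve the equation classically only as long as they do not fold. We prove, for any number of components, that the $N$-soliton solutions with wave numbers $p_1,\dots,p_N$ are smooth and single-valued for all positions, phases and polarizations if and only if $\sum_j\arctan(p_{jR}/|p_{jI}|)<\pi/4$. This disproves and corrects a condition conjectured by Matsuno for multi-breathers of the real short pulse equation. We then extend the criterion to arbitrary data in $H^2$. The transmission matrix defines a conserved angle $\Theta$ such that $\arctan|q_x|\le\Theta$, and the solution is global if $\Theta<\pi/2$. For the complex short pulse equation, the bound is the best possible one on every generic isospectral set of Schwartz data.
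\end{abstract}
\end{frontmatter}

\section{Introduction}

Envelope models such as the nonlinear Schr\"odinger (NLS) equation lose their accuracy when an optical pulse contains only a few cycles. For this regime Sch\"afer and Wayne \cite{SW} derived the short pulse (SP) equation, whose Lax pair was given in \cite{SS}. Feng \cite{Feng} introduced the system
\begin{equation}\label{VCSP}
q_{xt}+q+\tfrac12\left(|q|^2q_x\right)_x=0,\qquad q(x,t)\in\C^n .
\end{equation}
It is called the complex short pulse (CSP) equation for $n=1$ and the coupled CSP equation for $n=2$. For real scalar $q$ it is the SP equation with time reversed. The main result of \cite{Feng} is a pfaffian $N$-soliton solution for $n=1,2$. Multi-component pfaffians \cite{Mat11,Hori}, Darboux transformations \cite{LFZ,FL}, inverse scattering \cite{GPFT}, collision laws \cite{CGP} and long-time asymptotics \cite{LW} are also available.

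These solutions are given in parametric form, $x=x(y,s)$, $q=q(y,s)$, and they are classical solutions of (\ref{VCSP}) only when $x_y>0$. A single soliton with wave number $p=p_R+\ii p_I$, $p_R>0$, has this property exactly when $p_R<|p_I|$. For two solitons, this condition is imposed in \cite{Feng} on each soliton separately. For $M$ breathers of the SP equation, with wave numbers $p_j,\bar p_j$, Matsuno \cite{Mat07}, \cite[Eq.~(4.28)]{MatRev} conjectured the condition
\begin{equation}\label{Matsuno}
\sum_{j=1}^M\gamma_j<\sqrt2-1,\qquad \gamma_j=p_{jR}/|p_{jI}| ,
\end{equation}
which is still used as a conjecture in the recent work \cite{Kurt}.

For general initial data the same difficulty appears as wave breaking \cite{LPS}. The best global existence theorem known to us is that of Pelinovsky and Sakovich \cite{PS} for the real SP equation. It requires $H_0H_1<1/8$ for two conserved integrals $H_0,H_1$, and it is a small data result.

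In this paper we determine the sharp threshold. For $\re p>0$ put
\[
\varphi(p)=\frac\pi2-|\arg p|=\arctan\frac{p_R}{|p_I|} .
\]
We show that every soliton contributes at most $2\varphi(p_j)$ to the inclination of the profile, and that these contributions can add up exactly. Radiation obeys a similar rule. For $n=1$ and generic Schwartz data, with eigenvalues $\zeta_j$ and reflection coefficient $r$, the result reads
\begin{equation}\label{main}
\arctan|q_x(x,t)|\le 2\sum_j\varphi(\zeta_j)+\frac1\pi\int_\R\arsinh|r(k)|\,\frac{dk}{|k|} .
\end{equation}
We prove a version for all $n$ and all $H^2$ data, with no assumption on the spectrum.

Additive bounds on amplitudes are known for NLS multi-solitons \cite{AM} and for finite-gap solutions \cite{BT,Wr1}. Wright \cite{Wr2} obtained one for the derivative of a finite-gap sine-Gordon field. Those bounds concern other quantities and contain no radiation term. The use of the transmission coefficient off the continuous spectrum to control rough solutions comes from \cite{KT,KVZ}. Dressing \cite{ZS,TU} and the factorization of positive matrix functions \cite{CG} are classical. The new step is to estimate the rotation which such a factorization produces between $p=0$ and $p=\infty$.

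Section 2 constructs the conserved angle from the Lax pair. Section 3 treats the multi-soliton solutions and section 4 general pulses. Section 5 contains concluding remarks. The three theorems are proved in the Appendix.

\section{Lax pair and a conserved angle}

\subsection{Lax pair and hodograph transformation}

Let $d=2^{n-1}$. Following \cite{Feng}, define the $d\times d$ matrix $Q(q)=Q^{(n)}$ by
\[
Q^{(1)}=q_1,\qquad
Q^{(m+1)}=\begin{pmatrix}Q^{(m)}&q_{m+1}I\\-\bar q_{m+1}I&Q^{(m)\dagger}\end{pmatrix}.
\]
It is real-linear in $q$, and $QQ^\dagger=Q^\dagger Q=|q|^2I$. Put
\[
\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\hat q=\begin{pmatrix}0&Q\\Q^\dagger&0\end{pmatrix}.
\]
The superscripts $\dg$ and $\off$ denote block diagonal and block off-diagonal parts, and $\sigma_1$ is the first Pauli matrix. Eq.~(\ref{VCSP}) is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ with
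\[
U=\frac p2(\sigma+\hat q_x),\qquad
V=-\frac12|q|^2U-\frac{\sigma}{2p}+\frac12\sigma\hat q .
\]

The function $\rho=(1+|q_x|^2)^{1/2}$ satisfies $\rho_t+\frac12(|q|^2\rho)_x=0$, so $H_0=\int(\rho-1)\,dx$ is conserved. In the variables $y=x+\int_{-\infty}^x(\rho-1)\,dx'$ and $s=-t$, Eq.~(\ref{VCSP}) becomes
\begin{equation}\label{CD}
q_{ys}=x_yq,\qquad x_s=-\tfrac12|q|^2,\qquad x_y^2+|q_y|^2=1 ,
\end{equation}
and the Lax pair becomes
\begin{equation}\label{Lax}
\Psi_y=\frac p2T\Psi,\qquad
\Psi_s=\Big(\frac{\sigma}{2p}-\frac12\sigma\hat q\Big)\Psi,\qquad
T=x_y\sigma+\hat q_y .
\end{equation}
Here $T=T^\dagger$ and $T^2=I$. We call $\theta=\arccos x_y\in[0,\pi]$ the \emph{inclination}. A solution of (\ref{CD}) gives a classical solution of (\ref{VCSP}) as long as $\theta<\pi/2$, and then $|q_x|=\tan\theta$.

\subsection{Rotations and elementary factors}

For a unitary matrix $G$, let $\ell(G)$ be the sum of $|\arg\mu|\in[0,\pi]$ over its eigenvalues $\mu$. Let $\|\cdot\|_{\rm tr}$ be the trace norm. Part (i) below is a known fact, and we include its short proof.

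\begin{proposition}\label{rot}
(i) $\ell(G_1G_2)\le\ell(G_1)+\ell(G_2)$. For a $C^1$ unitary path with $G(0)=I$, one has $\ell(G(1))\le\int_0^1\|G'G^{-1}\|_{\rm tr}\,d\tau$.

(ii) If $T=G\sigma G^{-1}$ with $G$ unitary, then $\theta\le\ell(G)/d$.
\end{proposition}

\begin{proof}
Write $G_2=e^{\ii A}$ with $\|A\|_{\rm tr}=\ell(G_2)$. By Rellich's theorem, $G_1e^{\ii\tau A}$ has eigenvalues $e^{\ii\vartheta_k}$ and orthonormal eigenvectors $v_k$ that are analytic in $\tau$. Since $\vartheta_k'=v_k^\dagger Av_k$, we have $\sum|\vartheta_k'|\le\|A\|_{\rm tr}$. This proves the first inequality, and the second follows by subdividing the path.

For (ii), all $2d$ eigenvalues of $T\sigma$ are $e^{\pm\ii\theta}$, and $T\sigma=G\cdot\sigma G^{-1}\sigma$. Hence $2d\theta\le2\ell(G)$.
\end{proof}

An \emph{elementary factor} with zero $\zeta$, $\re\zeta>0$, is the Blaschke--Potapov factor
\[
B(p)=I-P+\frac{1-p/\zeta}{1+p/\bar\zeta}\,P ,
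\]
where $P$ is an orthogonal projection of rank one. It is unitary on $\ii\R$ and $B(0)=I$. With $\varepsilon(\zeta)=\sgn\operatorname{Im}\zeta$, taken to be $1$ for real $\zeta$, we have
\begin{equation}\label{Binf}
B(\infty)=e^{2\ii\varepsilon(\zeta)\varphi(\zeta)P},\qquad \ell(B(\infty))=2\varphi(\zeta).
\end{equation}

\subsection{The transmission matrix and the conserved angle}

Let $q\in H^2(\R;\C^n)$ and $\re p>0$. Let $\Psi_\pm$ be the $2d\times d$ solutions of $\Psi_y=\frac p2T\Psi$ such that
\[
M_-=e^{-py/2}\Psi_-\to\binom I0\ \ (y\to-\infty),\qquad
M_+=e^{py/2}\Psi_+\to\binom0I\ \ (y\to+\infty).
\]
Put $M=(M_-,M_+)$. The \emph{transmission matrix} $a(p)$ is the limit of the upper block of $M_-$ as $y\to+\infty$.

\begin{proposition}\label{jost}
The matrices $M$ and $a$ exist and are analytic in $\re p>0$, and $\det M=\det a$. Moreover:

(i) $|M_-v|\le|v|$ and $|M_-v+M_+w|\ge|av|$ for all $v,w\in\C^d$.

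(ii) In each sector $|\arg p|\le\beta<\pi/2$, the matrices $M-I$ and $a-I$ are $O(|p|^{1/2})$ as $p\to0$. The matrices $M-G(y)$ and $a-a_\infty$ are $O(|p|^{-1/2})$ as $p\to\infty$. Here $G$ and $a_\infty$ are unitary and $G\sigma G^{-1}=T$. The estimates are uniform on bounded subsets of $H^2$.

(iii) $a(p)$ depends continuously on $q\in H^2$. It is independent of $t$ for any solution of (\ref{VCSP}) that is continuous in $t$ with values in $H^2$.
\end{proposition}

\begin{proof}
Consider $m_y=(\diag(0,-pI)+R)m$ with $R^\dg\in L^1$ and $R^\off\in L^2$, in the integral form
\[
m_1=I+\int_{-\infty}^y(Rm)_1\,dy',\qquad
m_2=\int_{-\infty}^ye^{-p(y-y')}(Rm)_2\,dy' .
\]
Use the norm $\|m_1\|_\infty+\|m_2\|_\infty+(\re p)^{1/2}\|m_2\|_2$. By the Cauchy--Schwarz and Young inequalities, the integral operator is bounded by a constant times
\[
\delta=\|R^\dg\|_1+(\re p)^{-1/2}\|R^\off\|_2 .
\]
Cutting $\R$ into finitely many intervals on which $\delta$ is small, we obtain a unique solution, analytic in $p$ and $R$. As $y\to+\infty$, $m_1$ converges and $m_2\to0$. If $\delta$ is small, then $m=\binom I0+O(\delta)$.

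For $M_-$ we take $R=\frac p2(T-\sigma)$, which is allowed since $1-\cos\theta\in L^1$ and $q_y\in L^2$. The matrix $M_+$ is treated symmetrically. As $\operatorname{tr}T=0$, $\det M$ is independent of $y$, and its limit at $+\infty$ is $\det a$.

(i) Since $T\le I$, the norm $|e^{-py/2}\psi(y)|$ is nonincreasing for every vector solution $\psi$. Apply this to $\Psi_-v$ on $(-\infty,y]$, and to $\Psi_-v+\Psi_+w'$, with $w'$ arbitrary, on $[y,\infty)$.

(ii) For $p\to0$ we have $\delta=O(|p|^{1/2})$. For $p\to\infty$ put $G_0=(I+T\sigma)/(2\cos\frac\theta2)$. This matrix is unitary and $G_0\sigma G_0^{-1}=T$. Also $G_0^{-1}G_{0,y}\in L^2$, and its diagonal part is $O(|T-\sigma||T_y|)$, hence in $L^1$. Solve $h_y=-(G_0^{-1}G_{0,y})^\dg h$ with $h(-\infty)=I$, and set $g=G_0h$. The substitution $\Psi=g\psi$ gives the Zakharov--Shabat system
\begin{equation}\label{ZS}
\psi_y=\Big(\frac p2\sigma+\kappa\Big)\psi,\qquad \kappa=-g^{-1}g_y=\kappa^\off\in L^2 .
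\end{equation}
Now $\delta=O(|p|^{-1/2})$. Hence $G$ is $g$ times a constant block diagonal unitary matrix, and $a_\infty$ is the upper block of $h(+\infty)$.

(iii) As a function of $x$, the matrix $m=e^{-px/2}\Psi_-$ solves the system above with $R=\frac p2\hat q_x$, and $m_1(+\infty)=e^{pH_0/2}a$. This gives the continuity.

Along a solution, $q_x$ is a $C^1$ function of $t$ with values in $L^2$, by (\ref{VCSP}). So $m$ is $C^1$ in $t$ in the norm above. By the compatibility condition, $\Xi=m_t-(V+\frac1{2p})m$ solves the same equation in $x$ as $m$. Since $V\to-\sigma/(2p)$ and $m_2\to0$ at both infinities, $\Xi(-\infty)=0$ and $\Xi_1(+\infty)=\partial_t(e^{pH_0/2}a)$. The monotonicity used in (i) forces $\Xi=0$. As $H_0$ is conserved, so is $a$.
\end{proof}

Let $s_1(p),\dots,s_d(p)\le1$ be the singular values of $a(p)$. Let $\zeta_k$ be the zeros of $\det a$, repeated according to multiplicity. Call $\beta\in(0,\pi/2)$ \emph{admissible} if no zero lies on the two rays $|\arg p|=\beta$. This excludes at most countably many values. For admissible $\beta$ define
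\begin{equation}\label{Thb}
\Theta_\beta=\frac{\pi}{\beta d}\sum_{|\arg\zeta_k|<\beta}\big(\beta-|\arg\zeta_k|\big)
+\frac1{2\beta d}\int_{|\arg p|=\beta}\sum_{i=1}^d\arsech s_i(p)\,\frac{|dp|}{|p|} .
\end{equation}
The \emph{conserved angle} is
\[
\Theta(q)=\inf_{\beta\ \rm admissible}\Theta_\beta .
\]
By Proposition \ref{jost}, the sum in (\ref{Thb}) is finite and $\arsech s_i=O(\min(|p|,|p|^{-1})^{1/4})$. So $\Theta$ is finite and conserved for all $H^2$ data.

\begin{remark}\label{schw}
For Schwartz $q$, the standard theory of (\ref{ZS}) extends $M$ and $a$ to $\re p\ge0$, with errors $O(|p|)$ and $O(|p|^{-1})$ in (ii). If $\det a\ne0$ on $\ii\R$, dominated convergence gives
\[
\Theta\le\lim_{\beta\to\pi/2}\Theta_\beta=\Theta_{\pi/2}
=\frac2d\sum_k\varphi(\zeta_k)+\frac1{\pi d}\int_\R\sum_i\arsech s_i(\ii k)\,\frac{dk}{|k|} .
\]
For $n=1$, put $b=\Psi_+^\dagger\Psi_-$ and $r=b/a$ at $p=\ii k$. Then $|a|^2+|b|^2=1$, so $\arsech|a|=\artanh|b|=\arsinh|r|$. Thus $\Theta_{\pi/2}$ is the right-hand side of (\ref{main}).
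\end{remark}

\section{Single-valuedness of the multi-soliton solutions}

\subsection{$N$-soliton solution to the vector complex short pulse equation}

Let $\re p_j>0$, $\alpha_j\in\C^n\setminus\{0\}$ and $\eta_j=p_jy+s/p_j$ for $j=1,\dots,N$. The matrix $Q(\alpha_j)^{-1}Q(\ii\alpha_j)$ is unitary, and it is skew-Hermitian by polarization of $Q^\dagger Q=|q|^2I$. Choose an orthonormal basis of its eigenvectors. To each such eigenvector $u$ attach $c=\frac12Q(\alpha_j)u$, and attach $\zeta=p_j$ or $\zeta=\bar p_j$ according as the eigenvalue is $\ii$ or $-\ii$.

This gives $Nd$ triples $(\zeta_k,u_k,c_k)$. Let $W$ and $C$ be the matrices with columns $u_k$ and $C_k=c_ke^{\zeta_ky+s/\zeta_k}$. Then $2CW^\dagger=Q(\sum_j\alpha_je^{\eta_j})$. With $z_k=1/\zeta_k$, put
\[
\Gamma_1=\Big(\frac{u_k^\dagger u_l}{z_k+\bar z_l}\Big),\qquad
\Gamma_2=\Big(\frac{C_k^\dagger C_l}{\bar z_k+z_l}\Big).
\]
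These are the Gram matrices of $u_ke^{-\bar z_k\tau}$ and $C_ke^{-z_k\tau}$ in $L^2(0,\infty)$, so $I+\Gamma_1\Gamma_2$ is invertible. We call the parameters \emph{nondegenerate} if the numbers $\zeta_k$ that belong to different $j$ are different. Then $\Gamma_1$ and $\Gamma_2$ are positive definite. For $n=1$ this means that the $p_j$ are distinct.

\begin{proposition}\label{nsol}
The formulas
\begin{equation}\label{Nsol}
Q(q)=2C(I+\Gamma_1\Gamma_2)^{-1}W^\dagger,\qquad
(x-y)I=-2C(I+\Gamma_1\Gamma_2)^{-1}\Gamma_1C^\dagger
\end{equation}
define a solution of (\ref{CD}), which for $n=1,2$ is the pfaffian solution of \cite{Feng}. For nondegenerate parameters, $T=D(\infty)\sigma D(\infty)^{-1}$, where $D$ is a product of $Nd$ elementary factors with zeros $\zeta_k$.
\end{proposition}

\begin{proof}
Assume nondegeneracy and put $Z=\diag(z_k)$. From $Z\Gamma_1+\Gamma_1\bar Z=W^\dagger W$ we see that the columns $w_k$ of $W\Gamma_1^{-1}$ satisfy $(\Gamma_1^{-1})_{kl}=w_k^\dagger w_l/(\bar z_k+z_l)$. Let $Y$ have the columns $Y_k=\binom{C_k}{-w_k}$, and set
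\begin{equation}\label{D}
\Gamma=\Big(\frac{Y_k^\dagger Y_l}{\bar z_k+z_l}\Big)=\Gamma_1^{-1}+\Gamma_2,\qquad
D(p)=I-Y\Gamma^{-1}(p^{-1}+\bar Z)^{-1}Y^\dagger .
\end{equation}
This is the usual dressing matrix \cite{ZS,TU}, that is, the unique product of elementary factors with zeros $\zeta_k$ and $D(\zeta_k)Y_k=0$.

Let $\Psi_0=e^{\sigma(py+s/p)/2}$. Each $Y_k$ is proportional to $\Psi_0(\zeta_k)$ times a constant vector. So, by the dressing theorem, the logarithmic derivatives of $\Psi=D\Psi_0$ have poles only at $p=0,\infty$. Expanding $D=I+pD_1+\cdots$, where $D_1=-Y\Gamma^{-1}Y^\dagger$, we obtain (\ref{Lax}) with $\hat q$ replaced by $\mathcal Q=2D_1^\off$ and with
\[
T=D(\infty)\sigma D(\infty)^{-1}=\sigma+2D_{1,y} .
\]
The two upper blocks of $2D_1$ are the right-hand sides of (\ref{Nsol}). Compatibility gives
\begin{equation}\label{mat}
\mathcal Q_{ys}=\tfrac12[T^\dg,\sigma\mathcal Q],\qquad
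T^\dg_s=\tfrac12[\mathcal Q_y,\sigma\mathcal Q].
\end{equation}

We must show that $\mathcal Q=\hat q$ for some vector $q$ and that $T^\dg$ is a multiple of $\sigma$. Put $p_{N+j}=\bar p_j$. For $y$ near $-\infty$, both $\mathcal Q$ and $T^\dg-\sigma$ are convergent power series in $e^{\eta_1},\dots,e^{\eta_{2N}}$ without constant term. Suppose that
\begin{equation}\label{nonres}
\Big(\sum_jm_jp_j\Big)\Big(\sum_jm_j/p_j\Big)\ne1
\quad\text{for all integers }m_j\ge0\text{ with }\sum_jm_j\ge2 .
\end{equation}
Then (\ref{mat}) determines all coefficients recursively from the linear term of $\mathcal Q$.

The same recursion produces a unique formal solution of the vector system $q_{ys}=x_yq$, $x_{ys}=-\frac12(|q|^2)_y$ with linear term $q=\sum\alpha_je^{\eta_j}+\cdots$. The corresponding pair $(\hat q,x_y\sigma)$ solves (\ref{mat}), so it equals $(\mathcal Q,T^\dg)$. By analyticity the claim holds for all $y,s$. Integration from $y=-\infty$ gives (\ref{Nsol}) and $x_s=-\frac12|q|^2$, and $T^2=I$ gives the last equation of (\ref{CD}). The pfaffian solution is a power series of the same kind with the same linear term, so it coincides with (\ref{Nsol}).

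Each product in (\ref{nonres}) is real-analytic in the $p_j$, and it is at least $4$ when they are real. Hence (\ref{nonres}) and nondegeneracy hold for almost all wave numbers. The other cases follow from the continuity of (\ref{Nsol}).
\end{proof}

\subsection{A sharp criterion}

\begin{theorem}\label{thmA}
Let $p_1,\dots,p_N$ be distinct, and put $\Phi=\sum_j\varphi(p_j)$.

(i) For every $n$ and all $\alpha_j$, one has $\theta\le2\Phi$ everywhere. If $\Phi<\pi/4$, then (\ref{Nsol}) is a global smooth single-valued solution of (\ref{VCSP}), and $|q_x|\le\tan2\Phi$.

(ii) One has $x_y(0,0)=\cos2\Phi$ when each $\alpha_j$ has only its first component nonzero, equal to
\begin{equation}\label{ext}
2\ii\,\varepsilon(p_j)\,
\frac{\prod_{l}(p_j^{-1}+\bar p_l^{-1})}{\prod_{l\ne j}(p_j^{-1}-p_l^{-1})} .
\end{equation}

(iii) If $\Phi\ge\pi/4$, there are nonzero $\alpha_j$ for which $x_y$ vanishes somewhere. If in addition all $\varphi(p_j)<\pi/4$ and the $|p_j|$ are distinct, this solution is a smooth rapidly decreasing graph for $t\ll0$, and its slope blows up in finite time.
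\end{theorem}

The proof is given in the Appendix. The theorem shows that the $N$-soliton solutions are nonsingular for all $\alpha_j$ if and only if $\Phi<\pi/4$.

\subsection{One-soliton, two-soliton and multi-breather solutions}

With $\gamma_j=\tan\varphi(p_j)$, the first two cases of the criterion are as follows.
\begin{itemize}
\item \textbf{One soliton:} $\gamma_1<1$, which is the condition of \cite{Feng}.
\item \textbf{Two solitons:} $(1+\gamma_1)(1+\gamma_2)<2$. The wave numbers $p_1=1+1.2\ii$, $p_2=1+2\ii$ used in \cite{Feng} violate this, although each soliton alone is smooth. For them $\tan\Phi=16/7$, and the choice (\ref{ext}) gives $x_y(0,0)=-207/305$.
\end{itemize}

\begin{corollary}\label{breather}
The $M$-breather solution of the real SP equation, with distinct wave numbers $p_j,\bar p_j$, is nonsingular for all phase constants if and only if
\begin{equation}\label{pi8}
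\sum_{j=1}^M\arctan\gamma_j<\frac\pi8 .
\end{equation}
\end{corollary}

\begin{proof}
The $M$-breather of \cite{MatRev} solves (\ref{CD}). It is a power series with linear term $\sum(\alpha_je^{\eta_j}+\bar\alpha_je^{\bar\eta_j})$, where the $\alpha_j\ne0$ are arbitrary. By the uniqueness argument of Proposition \ref{nsol}, it is (\ref{Nsol}) with $n=1$, $N=2M$ and conjugate pairs of parameters. Thus $\Phi=2\sum\arctan\gamma_j$, and (\ref{pi8}) is sufficient.

The values (\ref{ext}) also come in conjugate pairs, which settles the case of equality in (\ref{pi8}). Suppose the sum exceeds $\pi/8$. If some $\gamma_j>\sqrt2-1$, that breather alone has $x_y<0$ somewhere \cite[Sec.~4.3.1]{MatRev}. Otherwise some subfamily has $\pi/4<\Phi\le\pi/2$, and (\ref{ext}) gives $x_y(0,0)<0$ for that subfamily. In both cases the strict inequality persists when the remaining $\alpha_j$ are small and nonzero.
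\end{proof}

\begin{remark}
Condition (\ref{pi8}) implies (\ref{Matsuno}), but the converse fails for $M\ge2$. The example in \cite{MatRev} has $p_1=0.1+0.5\ii$ and $p_2=0.16+0.8\ii$. Here $\gamma_1=\gamma_2=1/5$, so (\ref{Matsuno}) holds. By Machin's formula, however,
\[
2\Phi=8\arctan\tfrac15=\tfrac\pi2+2\arctan\tfrac1{239} .
\]
With the phases (\ref{ext}) we get $x_y(0,0)=-239/28561<0$, so this solution folds. This says nothing about the particular phases plotted in \cite{MatRev}.
\end{remark}

\section{Slope bound and global existence for general pulses}

\subsection{Global existence}

The local theory is standard; see \cite{SW} for real scalar $q$.

\begin{proposition}\label{lwp}
For $q_0\in H^2(\R;\C^n)$, Eq.~(\ref{VCSP}) has a unique maximal solution that is continuous in $t$ with values in $H^2$. If an endpoint of its interval of existence is finite, then $\|q_x\|_\infty$ is unbounded near that endpoint.
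\end{proposition}

\begin{proof}
The equation is equivalent to the Duhamel form of $q_t=Lq-\frac12|q|^2q_x$. Here $L=-\partial_x^{-1}$ generates a unitary group on every $H^m$. Integration by parts gives
\[
\frac d{dt}\|q\|_2^2=0,\qquad
\Big|\frac d{dt}\|q\|_{H^2}^2\Big|\le{\rm const}\,\|q\|_\infty\|q_x\|_\infty\|q\|_{H^2}^2 .
\]
The only term that is not directly of this form is $\int|q_x|^2\re(q_x^\dagger q_{xx})\,dx$, and it vanishes. For two solutions, the same computation gives a Gronwall inequality for the $L^2$ norm of the difference, hence uniqueness.

These estimates also hold for the Galerkin approximations obtained by cutting off high frequencies, up to a vanishing error in the last one. The approximations are therefore bounded in $H^2$ on a time interval that depends only on $\|q_0\|_{H^2}$. They converge in $L^2$, and hence in $W^{1,\infty}$. The limit is weakly continuous in $H^2$ and satisfies the integrated energy inequality from every starting time, in both directions. So it is strongly continuous. The last assertion follows from Gronwall's lemma and $\|q\|_\infty^3\le{\rm const}\,\|q\|_2^2\|q_x\|_\infty$.
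\end{proof}

\begin{theorem}\label{thmB}
Let $n\ge1$ and $q_0\in H^2(\R;\C^n)$. Throughout its interval of existence, the solution of (\ref{VCSP}) satisfies
\[
\arctan|q_x(x,t)|\le\Theta(q_0).
\]
If $\Theta(q_0)<\pi/2$, then $q\in C(\R;H^2)$ and $|q_x|\le\tan\Theta(q_0)$ for all $x$ and $t$. The function $\Theta$ is upper semicontinuous on $H^2$, so this condition defines an open set.
\end{theorem}

The proof is given in the Appendix.

\begin{corollary}
Consider a nondegenerate $N$-soliton solution with $\Phi<\pi/4$, and let $0<\delta<\pi/2-2\Phi$. All data sufficiently close in $H^2$ to its initial profile give global solutions, with $|q_x|\le\tan(2\Phi+\delta)$.
\end{corollary}

\begin{proof}
By (\ref{D}), $D$ tends to a matrix $\diag(I,D_-)$ as $y\to-\infty$ and to a matrix $\diag(D_+,I)$ as $y\to+\infty$. Here $D_+$ is a product of elementary factors with zeros $\zeta_k$. So $M_-$ is the first block column of $D$, and $a=D_+$ is unitary on $\ii\R$. Remark \ref{schw} gives $\Theta\le2\Phi$, and Theorem \ref{thmB} applies.
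\end{proof}

\subsection{Optimality}

Theorem \ref{thmA}(iii) shows that the condition $\Theta<\pi/2$ cannot be relaxed even to $\Theta\le\pi/2$. The bound is also optimal when radiation is present.

\begin{theorem}\label{thmC}
Let $n=1$. Let $q_0$ be a Schwartz function for which $a$ has only simple zeros and none on $\ii\R$. Let $\mathcal I$ be the set of Schwartz functions with the same $a$. Then
\[
\sup_{q\in\mathcal I}\ \arctan\|q_x\|_\infty=\min\Big(\Theta_{\pi/2},\frac\pi2\Big),
\]
where $\Theta_{\pi/2}$ is the right-hand side of (\ref{main}). In particular, the slopes in $\mathcal I$ are uniformly bounded if and only if $\Theta_{\pi/2}<\pi/2$.
\end{theorem}

The proof is given in the Appendix.

\begin{remark}
The second integral used in \cite{PS} is $H_1=\int|T_y|^2dy$. For $n=1$ and Schwartz data, both $H_0$ and $H_1$ are determined by $a$:
\[
a=1-\tfrac12H_0\,p+\cdots\ \ (p\to0),\qquad
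a=a_\infty\big(1-\tfrac14H_1\,p^{-1}+\cdots\big)\ \ (p\to\infty).
\]
The Cauchy--Schwarz inequality gives
\[
\sqrt{H_0H_1}\ge\int\sqrt{1-\cos\theta}\,|\theta_y|\,dy\ge4\sqrt2\,\big(1-\cos\tfrac12\max\theta\big).
\]
So for the data of Theorem \ref{thmC}, the condition $H_0H_1<16(3-2\sqrt2)$ already implies $\Theta<\pi/2$. In particular, so does the condition $H_0H_1<1/8$ of \cite{PS}. On the other hand, an $N$-soliton has
\[
H_0H_1=32\Big(\sum_jp_{jR}\Big)\Big(\sum_jp_{jR}/|p_j|^2\Big),
\]
which is unbounded for fixed $\Phi$ when $N\ge2$. Theorem \ref{thmB} therefore covers open sets of data with arbitrarily large $H_0H_1$.
\end{remark}

\section{Concluding Remarks}

We have found the exact condition on the wave numbers under which all parametric $N$-soliton solutions of the vector CSP equation are classical solutions. It is a special case of a slope bound that holds for every $H^2$ solution and gives global existence below the sharp threshold $\Theta=\pi/2$.

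The criterion is sharp for isospectral families. When $\Theta\ge\pi/2$, an individual solution may still stay smooth because its phases never align, and we do not decide when this happens. Optimality on each isospectral set with radiation is proved only for $n=1$. The nonintegrable couplings derived in \cite{Feng} lie outside the method.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\noindent\textbf{Proof of Theorem \ref{thmA}}

(i) For nondegenerate parameters, Propositions \ref{rot} and \ref{nsol} and Eq.~(\ref{Binf}) give
\[
d\,\theta\le\ell(D(\infty))\le2\sum_{k=1}^{Nd}\varphi(\zeta_k)=2d\,\Phi .
\]
The general case follows by continuity. If $\Phi<\pi/4$, then $x_y\ge\cos2\Phi>0$, so $y\mapsto x$ is a diffeomorphism of $\R$.

(ii) It suffices to take $n=1$. Then $u_k=1$ and $\zeta_k=p_k$, and the $w_k$ solve $\sum_kw_k/(z_k+\bar z_l)=1$ for all $l$. Partial fractions show that the $w_k$ are the residues of $\prod_l(z+\bar z_l)/(z-z_l)$. So (\ref{ext}) says that $\alpha_k=2\ii\varepsilon_kw_k$, where $\varepsilon_k=\varepsilon(p_k)$.

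A common unimodular factor in the $\alpha_k$ does not change $x$, so we may take $\alpha_k=-2\varepsilon_kw_k$. At $y=s=0$ we then have $Y_k=-w_k\binom{\varepsilon_k}{1}$. Hence $D$ is the product of the commuting factors with $P_k=\frac12(I+\varepsilon_k\sigma_1)$. By (\ref{Binf}), $D(\infty)$ is a scalar multiple of $e^{\ii\Phi\sigma_1}$. Thus $T=e^{2\ii\Phi\sigma_1}\sigma$ and $x_y=\cos2\Phi$.

(iii) Again let $n=1$. If $\Phi=\pi/4$, use (ii). If $\Phi>\pi/4$, order the $\varphi(p_j)$ decreasingly and take the first partial sum that exceeds $\pi/4$. It is at most $\pi/2$, so (ii) gives $x_y(0,0)<0$ for this subfamily. Formula (\ref{Nsol}) is continuous in the remaining $\alpha_j$ and reduces to the subfamily when they vanish. So $x_y(0,0)<0$ persists for small nonzero values. Since $x_y\to1$ as $|y|\to\infty$, $x_y$ has a zero.

Now let the $|p_j|$ be distinct, and recall that $\re\eta_j=p_{jR}(y+s/|p_j|^2)$. Any sequence $(y,s)$ with $|s|\to\infty$ has a subsequence along which all the lines $\C Y_k$ converge. All of them, except at most the $j$th for some $j$, converge to coordinate axes. By (\ref{D}), $D$ is a continuous function of these lines. Its limit is one elementary factor with zero $p_j$, multiplied on the right by a diagonal matrix. Hence
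\[
\limsup_{|s|\to\infty}\ \sup_y\theta\le2\max_j\varphi(p_j)<\frac\pi2 .
\]
By (\ref{D}) again, $q$ and $x_y-1$ decay exponentially in $y$ with all their derivatives, locally uniformly in $s$. So the solution is a Schwartz graph for $t\ll0$. Its slope blows up at the first time at which $\min_yx_y=0$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thmB}}

\emph{Step 1: factorization.} We identify the half-plane $\re w\ge0$, including $\infty$, with the closed disc. H\"older continuity refers to the metric of the disc and to a fixed exponent in $(0,1)$. We use the following classical theorem \cite{CG}. If $J$ is a positive definite H\"older matrix function on the boundary with $J(0)=I$, there is a unique $F$ such that $F^{\pm1}$ are analytic inside and H\"older on the closure, $F(0)=I$, and $F^\dagger F=J$ on the boundary. We call $F$ the \emph{factor} of $J$.

The derivative of the map $F\mapsto F^\dagger F$ is $\dot F\mapsto F^\dagger(X+X^\dagger)F$, where $X=\dot FF^{-1}$ and $X(0)=0$. By the Plemelj--Privalov theorem, it is an isomorphism onto the Hermitian H\"older functions that vanish at $0$. By the inverse function theorem, a $C^1$ path $J_\tau$ therefore has a $C^1$ path of factors $F_\tau$.

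Suppose also that $J_\tau(\infty)=I$. Then $F_\tau(\infty)$ is unitary, and $E=X+X^\dagger$ vanishes at $0$ and $\infty$. The Schwarz formula reads
\[
X(w)=\frac1{2\pi}\int_\R E(\ii k)\Big(\frac1{w-\ii k}+\frac1{\ii k}\Big)dk .
\]
Letting $w\to\infty$, we obtain the absolutely convergent formula
\begin{equation}\label{key}
\dot F_\tau(\infty)F_\tau(\infty)^{-1}
=\frac1{2\pi\ii}\int_\R\big((F_\tau^\dagger)^{-1}\dot J_\tau F_\tau^{-1}\big)(\ii k)\,\frac{dk}{k} .
\end{equation}

Take $J_\tau=e^{\tau\Lambda}$, with $\Lambda$ Hermitian, H\"older and zero at $0$ and $\infty$. On the boundary, $F_\tau=Oe^{\tau\Lambda/2}$ with $O$ unitary. The matrix under the integral in (\ref{key}) is then $O\Lambda O^\dagger$. By Proposition \ref{rot}(i), the factor $F$ of $e^\Lambda$ satisfies
\begin{equation}\label{len}
\ell(F(\infty))\le\frac1{2\pi}\int_\R\|\Lambda(\ii k)\|_{\rm tr}\,\frac{dk}{|k|} .
\end{equation}

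\emph{Step 2: removing the zeros.} Fix $t$, $y$ and an admissible $\beta$. Regard $M$ as a function of $w=p^{\pi/(2\beta)}$, $\re w\ge0$. Proposition \ref{jost}(ii) and Cauchy's estimates in a slightly larger sector show that $M$ is H\"older, with $M(0)=I$ and $M(\infty)=G$. It is invertible on the boundary, and $\det M$ has finitely many zeros $\omega_k=\zeta_k^{\pi/(2\beta)}$.

At such a zero choose a projection $P$ of rank one with $PM(\omega_k)=0$. Dividing $M$ on the left by the corresponding elementary factor preserves analyticity and lowers the order of the zero by one. Repeating this, we get $M=BF_0$, where $B$ is a product of elementary factors with zeros $\omega_k$. Since $B$ is unitary on the boundary, $F_0$ is the factor of $J=M^\dagger M$.

\emph{Step 3: balancing the blocks.} On the boundary write
\[
J=S\begin{pmatrix}I&\Omega\\\Omega^\dagger&I\end{pmatrix}S,\qquad
S=\diag\big(J_{11}^{1/2},J_{22}^{1/2}\big).
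\]
The singular values of $\Omega$ are less than $1$, and we write them as $\tanh h_i$. By Proposition \ref{jost}(i), $J_{11}\le I$. Minimizing over $w$ in the second inequality of that statement gives
\[
J_{11}^{1/2}(I-\Omega\Omega^\dagger)J_{11}^{1/2}=J_{11}-J_{12}J_{22}^{-1}J_{21}\ge a^\dagger a .
\]
The min-max principle now yields $\operatorname{sech}h_i\ge s_i$, in matching order. That is, $h_i\le\arsech s_i$.

Let $F_\Delta$ be the factor of
\[
\Delta=S\diag\big((I-\Omega\Omega^\dagger)^{1/2},(I-\Omega^\dagger\Omega)^{1/2}\big)S .
\]
It is block diagonal by uniqueness, and $F_\Delta(\infty)$ is unitary. Put $F=F_0F_\Delta^{-1}$. This is the factor of a positive matrix function $e^\Lambda$ that is similar to $\Delta^{-1}J$ and equals $I$ at $0$ and $\infty$. By the singular value decomposition of $\Omega$, the eigenvalues of $\Delta^{-1}J$ are $(1\pm\tanh h_i)\cosh h_i=e^{\pm h_i}$. Hence
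\[
\|\Lambda\|_{\rm tr}=2\sum_ih_i\le2\sum_i\arsech s_i .
\]

\emph{Step 4: conclusion.} We have $G=B(\infty)F(\infty)F_\Delta(\infty)$, and the last matrix commutes with $\sigma$. So $B(\infty)F(\infty)$ conjugates $\sigma$ into $T$. By Proposition \ref{rot}, (\ref{Binf}) and (\ref{len}),
\[
d\,\theta\le2\sum_k\varphi(\omega_k)+\frac1\pi\int_{\re w=0}\sum_i\arsech s_i\,\frac{|dw|}{|w|} .
\]
Now $\varphi(\omega_k)=\frac\pi{2\beta}(\beta-|\arg\zeta_k|)$ and $|dw|/|w|=\frac\pi{2\beta}|dp|/|p|$. So the right-hand side equals $d\,\Theta_\beta$.

Since $a$ is conserved, $\theta\le\Theta(q_0)$ at all times. Global existence for $\Theta(q_0)<\pi/2$ follows from Proposition \ref{lwp}.

Finally, let $\beta$ be admissible for $q_0$. By Proposition \ref{jost}(ii), (iii) and Hurwitz's theorem, $\beta$ is admissible for nearby data, and the zeros in the sector vary continuously. By dominated convergence, $\Theta_\beta$ is continuous at $q_0$. Hence $\Theta$ is upper semicontinuous. \hfill$\Box$

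\bigskip
\noindent\textbf{Proof of Theorem \ref{thmC}}

The upper bound follows from Theorem \ref{thmB} and Remark \ref{schw}. For the lower bound we use the inverse scattering theorem for the focusing $2\times2$ system (\ref{ZS}) \cite{FT,BC}. Consider Schwartz potentials $\kappa$ whose transmission coefficient has only simple zeros and none on $\ii\R$. They correspond bijectively to the following data: a Schwartz function $b$ with $|b|<1$, finitely many distinct zeros $\zeta_j$, and constants $c_j\ne0$ defined by $\Psi_-=c_j\Psi_+$ at $\zeta_j$. The potential depends continuously on $b$ and the $c_j$, and $a$ is determined by $|b|$ and the $\zeta_j$. Our normalization $a(0)=1$ changes the usual data only by constant phases.

\emph{Step 1: isospectral curves.} Replace the function $b$ of $q_0$ by $\tilde b=e^{\ii\chi}b$, with $\chi\in C_c^\infty(\R\setminus\{0\})$ real. Replace the $c_j$ by arbitrary nonzero numbers. For the new potential $\kappa$, solve $g_y=-g\kappa$ with $g(-\infty)=I$, and put $T=g\sigma g^{-1}=x_y\sigma+\hat q_y$.

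The matrix $g(+\infty)^{-1}$ is the scattering matrix of (\ref{ZS}) at $p=0$. It is unchanged, hence diagonal, so $T-\sigma$ is Schwartz. Expanding (\ref{Lax}) at $p=0$ gives $\tilde b=\frac p2\int\bar q_y\,dy+O(p^2)$. Since $\tilde b=b$ near $0$, we get $\int q_y\,dy=0$. So $q=\int_{-\infty}^yq_y\,dy'$ is Schwartz in $y$. The resulting curve belongs to $\mathcal I$ whenever $\min_yx_y>0$.

At $y=0$, the matrix $M$ of this curve is H\"older on the closed half-plane. It satisfies
\[
M^\dagger M=\tilde J=\begin{pmatrix}1&\overline{\tilde b}\\\tilde b&1\end{pmatrix}\ \text{ on }\ii\R,
\qquad M(\zeta_j)\binom1{-c_j}=0 .
\]
As in the previous proof, $M=B\tilde F$, where $\tilde F$ is the factor of $\tilde J$. The product $B$ is determined by the lines $\ker B(\zeta_j)=\C\,\tilde F(\zeta_j)\binom1{-c_j}$. As $c_j$ varies, this line runs through all lines except two. By (\ref{D}), $B(\infty)$ is continuous in these lines. So, whatever $\chi$ is, we can make $B(\infty)$ arbitrarily close to the value at $\infty$ of any prescribed product of elementary factors with zeros $\zeta_j$.

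\emph{Step 2: aligning the phases.} For a set $\mathcal S$ of indices and a measurable function $\varsigma(k)=\pm1$, put
\[
\omega_{\rm r}=\frac1\pi\int_\R\varsigma\artanh|b|\,\frac{dk}{|k|},\qquad
\omega=\omega_{\rm r}+2\sum_{j\in\mathcal S}\varphi(\zeta_j).
\]
If $\Theta_{\pi/2}\le\pi/2$, take all indices and $\varsigma=1$, so that $\omega=\Theta_{\pi/2}$.

If $\Theta_{\pi/2}>\pi/2$, we arrange that $\omega\in[\pi/2,3\pi/2]$. When $\varsigma=1$ gives $\omega_{\rm r}\ge\pi/2$, take $\mathcal S$ empty and change the sign of $\varsigma$ on a half-line so that $\omega_{\rm r}=\pi/2$. Otherwise keep $\varsigma=1$ and add indices one at a time; each adds at most $\pi$.

Let $f=-\varsigma\,|b|\sgn k$. Choose real $f_\nu,\chi_\nu\in C_c^\infty(\R\setminus\{0\})$ with $|f_\nu|\le|b|$, such that $f_\nu\to f$ and $e^{\ii\chi_\nu}b\to f$ almost everywhere. The factor $F_\nu$ of $J_\nu=I+f_\nu\sigma_1$ is diagonal in the eigenbasis of $\sigma_1$, and
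\[
F_\nu(\infty)=\exp\Big(\frac1{2\pi\ii}\int_\R\log J_\nu\,\frac{dk}k\Big).
\]
Up to a scalar phase, this tends to $e^{\ii\omega_{\rm r}\sigma_1/2}$.

Let $\tilde J_\nu$ be the matrix $\tilde J$ for $\chi=\chi_\nu$, with factor $\tilde F_\nu$. On the segment from $J_\nu$ to $\tilde J_\nu$, all matrices are bounded below by $1-\max|b|>0$. So (\ref{key}) and dominated convergence give
\[
\|\tilde F_\nu(\infty)-F_\nu(\infty)\|\le{\rm const}\int_\R|e^{\ii\chi_\nu}b-f_\nu|\,\frac{dk}{|k|}\longrightarrow0 .
\]

Now prescribe $B$ as follows. On the left put the factors with $j\notin\mathcal S$, with diagonal projections. On the right put those with $j\in\mathcal S$, with $P_j=\frac12(I+\varepsilon(\zeta_j)\sigma_1)$. By Step 1 and (\ref{Binf}), $G=B(\infty)\tilde F_\nu(\infty)$ can be made arbitrarily close to a diagonal unitary matrix times $e^{\ii\omega\sigma_1/2}$. Hence $x_y$ at $y=0$ can be made arbitrarily close to $\cos\omega$.

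\emph{Step 3: staying among graphs.} Join the data of $q_0$ to the new data, using $e^{\ii\tau\chi_\nu}b$ for $0\le\tau\le1$ and paths of the $c_j$ in $\C\setminus\{0\}$. Along this path $\kappa$ varies continuously in $L^1$. So $\min_yx_y$ is continuous, and it is positive at the start.

If it stays positive, the final curve lies in $\mathcal I$. Its maximal inclination is then at least $\min(\Theta_{\pi/2},\pi/2)$, up to an arbitrarily small error. If it reaches zero, the curves just before its first zero lie in $\mathcal I$, and their maximal inclinations tend to $\pi/2$. In both cases the lower bound follows. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{SW} T. Sch\"afer, C.E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, Physica D 196 (2004) 90.
\bibitem{SS} A. Sakovich, S. Sakovich, The short pulse equation is integrable, J. Phys. Soc. Jpn. 74 (2005) 239.
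\bibitem{Feng} B.-F. Feng, Complex short pulse and coupled complex short pulse equations, Physica D 297 (2015) 62; arXiv:1312.6431.
\bibitem{Mat11} Y. Matsuno, A novel multi-component generalization of the short pulse equation and its multisoliton solutions, J. Math. Phys. 52 (2011) 123702.
\bibitem{Hori} A. Hori, Y. Tanaka, K. Maruno, Y. Ohta, B.-F. Feng, Integrable full discretization of the multi-component short pulse equation, arXiv:2607.04756.
\bibitem{LFZ} L. Ling, B.-F. Feng, Z. Zhu, Multi-soliton, multi-breather and higher-order rogue wave solutions to the complex short pulse equation, arXiv:1511.03544.
\bibitem{FL} B.-F. Feng, L. Ling, Darboux transformation and solitonic solution to the coupled complex short pulse equation, arXiv:2111.00284.
\bibitem{GPFT} A. Gkogkou, B. Prinari, B.-F. Feng, A.D. Trubatch, Inverse scattering transform for the complex coupled short-pulse equation, Stud. Appl. Math. 148 (2022) 918.
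\bibitem{CGP} V. Caudrelier, A. Gkogkou, B. Prinari, Soliton interactions and Yang--Baxter maps for the complex coupled short-pulse equation, arXiv:2210.02265.
\bibitem{LW} N. Liu, R. Wang, Soliton resolution for the coupled complex short pulse equation, arXiv:2505.22210.
\bibitem{Mat07} Y. Matsuno, Multiloop soliton and multibreather solutions of the short pulse model equation, J. Phys. Soc. Jpn. 76 (2007) 084003.
\bibitem{MatRev} Y. Matsuno, Soliton and periodic solutions of the short pulse model equation, arXiv:0912.2576.
\bibitem{Kurt} L. Kurt, Why the truncated higher-order short-pulse equation works: dispersion dominates the $O(\varepsilon^2)$ correction, arXiv:2612.15918.
\bibitem{LPS} Y. Liu, D. Pelinovsky, A. Sakovich, Wave breaking in the short-pulse equation, Dyn. Partial Differ. Equ. 6 (2009) 291.
\bibitem{PS} D. Pelinovsky, A. Sakovich, Global well-posedness of the short-pulse and sine-Gordon equations in energy space, Comm. Partial Differential Equations 35 (2010) 613.
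\bibitem{AM} N.N. Akhmediev, N.V. Mitzkevich, Extremely high degree of $N$-soliton pulse compression in an optical fiber, IEEE J. Quantum Electron. 27 (1991) 849.
\bibitem{BT} M. Bertola, A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 354 (2017) 525.
\bibitem{Wr1} O.C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg--de Vries equation, arXiv:2607.01348.
\bibitem{Wr2} O.C. Wright, Maximal densities of finite-gap solutions of the sine-Gordon equation, arXiv:2607.03555.
\bibitem{KT} H. Koch, D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018) 3207.
\bibitem{KVZ} R. Killip, M. Vi\c{s}an, X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018) 1062.
\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering II, Funct. Anal. Appl. 13 (1979) 166.
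\bibitem{TU} C.-L. Terng, K. Uhlenbeck, B\"acklund transformations and loop group actions, Comm. Pure Appl. Math. 53 (2000) 1.
\bibitem{CG} K. Clancey, I. Gohberg, Factorization of Matrix Functions and Singular Integral Operators, Birkh\"auser, 1981.
\bibitem{FT} L.D. Faddeev, L.A. Takhtajan, Hamiltonian Methods in the Theory of Solitons, Springer, 1987, Part One, Chapters I--II.
\bibitem{BC} R. Beals, R.R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984) 39.
\end{thebibliography}

\end{document}
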